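\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hmargin=1.25in,top=1.5in,bottom=1.25in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

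\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable irrationality of torus fibrations]{Stable irrationality of torus fibrations over the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an algebraic torus over the function field of complex projective space $\PP^n$. We prove that the total space of the pull-back of $T$ along a very general map $\PP^1 \ra \PP^n$ of degree at least three is retract rational over $\CC$ if and only if $T$ is retract rational. When $T$ is not, the total space has no universal codimension two cycle and is not stably rational. More generally, the stable birational type of the total space determines that of $T$ up to a retract rational factor. We deduce a solution of the rationality and stable rationality problems for very general base changes, of degree at least three, of fourfolds fibered in toric threefolds over $\PP^1$. We also show that the norm hypersurface of a very general cover of $\PP^1$ of degree $d \geq 3$ and genus at least $d$ is retract rational exactly when $d$ is prime.
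\end{abstract}

\maketitle

\def\thepart{\Roman{part}}

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X \ra \PP^1$ be a fibration of complex varieties whose general fiber is rational. One can ask whether the generic fiber is rational over $\CC(t)$, and whether $X$ is rational over $\CC$. Both questions also make sense for two weaker properties:
\begin{definition}
A variety $V$ over an infinite field is
\begin{enumerate}
\item \emph{stably rational} if $V \times \PP^m$ is rational for some $m$;
\item \emph{retract rational} if the identity map of some dense open subset of $V$ factors through an open subset of an affine space.
\end{enumerate}
\end{definition}
Stably rational varieties are retract rational. Each of these properties passes from the generic fiber to the total space. The converse fails, because a birational map need not respect the fibration. For instance, a general pencil of cubic surfaces in $\PP^3$ has rational total space and irrational generic fiber. When the fibers are surfaces, the specialization method of Voisin \cite{V2} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} has shown that the very general total space is stably irrational in most families of conic bundles and of del Pezzo fibrations of low degree \cite{HKT, HT, KO}.

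In higher dimension, a basic class of geometrically rational varieties is formed by the algebraic tori. A torus $T$ over $\CC(t)$ is given by a Galois cover $C \ra \PP^1$ with group $G$ and a $G$-lattice $M$. We write $X(T)$ for a smooth projective model of its total space, so that
\[
\CC(X(T)) = \CC(C)(M)^G.
\]
The stable and retract rationality of $T$ over $\CC(t)$ are completely understood through the work of Voskresenski\u{\i}, Endo--Miyata, Colliot-Th\'el\`ene--Sansuc, and Saltman. They depend only on the $G$-lattice $F = \Pic(Y)$, where $Y$ is a smooth toric compactification of the geometric fiber (see Lemma \ref{lemma: tori}). Much less is known about the rationality of such fields of invariants over $\CC$. The classical obstruction is unramified cohomology, beginning with Saltman's use of the Brauer group \cite{Sa2}; see \cite{CTS2, H} for surveys. However, there are tori which are not retract rational and for which $X(T)$ has trivial Brauer group after every base change (Remark \ref{remark: quaternion}).

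\subsection{Statement of the main results}
We show that, after a very general base change of degree at least three, the relative and absolute retract rationality problems have the same answer. The base of the original torus may have any dimension:

\begin{theorem}
\label{theorem: main}
Let $T$ be a torus over $\CC(\PP^n)$, $n \geq 1$, and let $\phi: \PP^1 \ra \PP^n$ be a very general map of degree $e \geq 3$. Then the following are equivalent:
\begin{enumerate}
\item $T$ is retract rational over $\CC(\PP^n)$.
\item $X(\phi^*T)$ is retract rational over $\CC$.
\item $X(\phi^*T)$ has an integral Chow decomposition of the diagonal.
\item $X(\phi^*T)$ has an integral cohomological decomposition of the diagonal.
\item $X(\phi^*T)$ has a universal codimension two cycle.
\end{enumerate}
In particular, if $T$ is not retract rational, then $X(\phi^*T)$ is not stably rational.
\end{theorem}

Conditions (3)--(5) are recalled in Section \ref{prelim: cycles}. The new implication is $(5) \Rightarrow (1)$. The bound on $e$ is independent of the dimension of $T$ and of its Galois group. The same method compares two total spaces:

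\begin{theorem}
\label{theorem: comparison}
Let $T$ and $T'$ be tori over $\CC(\PP^n)$, and let $\phi: \PP^1 \ra \PP^n$ be a very general map of degree $e \geq 3$. If $X(\phi^*T)$ and $X(\phi^*T')$ are stably birational over $\CC$, then there is a retract rational torus $S$ over $\CC(\PP^n)$ such that $T \times S$ and $T'$ are stably birational over $\CC(\PP^n)$.
\end{theorem}

Here the stable birational equivalence is not assumed to respect the maps to $\PP^1$.

Tori of dimension at most two are rational, so the first interesting total spaces are fourfolds. For these we obtain a complete answer:

\begin{corollary}
\label{cor: fourfolds}
Let $X \ra \PP^1$ be a fibration whose geometric generic fiber is a smooth projective toric threefold, and let $X_\phi$ be its base change along a very general rational function of degree $e \geq 3$. Then $X_\phi$ is either rational or not stably rational. The generic fiber of $X$ is birational to a torus, and the second case occurs exactly when this torus has one of the fifteen types listed by Kunyavski\u{\i} \cite{Ku}.
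\end{corollary}

We can also let the branch points of the cover move freely:

\begin{corollary}
\label{cor: norms}
Let $D \ra \PP^1$ be a very general simply branched cover of degree $d \geq 3$ and genus $h \geq d$. Choose a basis $\omega_1, \ldots, \omega_d$ of $\CC(D)$ over $\CC(t)$, and consider the complex $d$-fold
\[
N_{\CC(D)/\CC(t)}(x_1 \omega_1 + \ldots + x_d \omega_d) = 1.
\]
If $d$ is prime, it is retract rational. If $d$ is composite, it is not retract rational, and hence not stably rational.
\end{corollary}

The proof has two parts. The cohomology $H^3(X(T), \QQ)$ contains $(H^1(C,\QQ) \otimes F)^G$. In Part I we show that the map to this Hodge structure induced by any family of codimension two cycles factors through $(H^1(C,\ZZ) \otimes R)^G$, for some permutation lattice $R$ mapping to $F$. A universal cycle therefore gives a section on the level of Hodge structures. We want a section of $R \ra F$ itself, since its existence is Saltman's criterion for retract rationality. We obtain one by restricting to the classes supported on a $G$-orbit of circles which cuts $C$ into two halves. We call such a circle a \emph{belt}. The argument works provided that every endomorphism of the Jacobian acts on the span of these circles as an element of $\QQ[G]$.

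In Part II we verify this condition for very general covers. We degenerate $\phi$ to a map from a line with one rational tail, so that the belt shrinks to a node. We then move the point at which the tail is attached, and follow the extension class of the generalized Jacobian.

\subsection{Outline of the paper}
Section \ref{section: prelim} collects facts about tori and algebraic cycles and fixes a model of the total space. Section \ref{section: cycles} describes the codimension two cycles on this model. Belts are introduced in Section \ref{section: belts}, and in Section \ref{section: criterion} we prove both theorems for any individual cover with a sufficiently rigid belt. Section \ref{section: degeneration} constructs such belts, and Section \ref{section: proofs} deduces the results stated above. Section \ref{section: example} treats the centralizer of a matrix polynomial as an example.

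\subsection{Future directions and related work}

\subsubsection{The remaining cases}
If $T$ is retract rational but not stably rational, our results do not decide whether $X(\phi^*T)$ is stably rational. This concerns $7$ of the $710$ types of four-dimensional tori \cite[Theorem 1.9]{HY}. Tori over curves of higher genus appear in the recent construction of retract rational complex varieties which are not stably rational \cite{RR}; over such a base, birational maps must preserve the fibration. We also do not know whether the bound $e \geq 3$ is optimal.

\subsubsection{Other obstructions and methods}
We compare our argument with the closest earlier work. \\

\noindent (1) \emph{Universal cycles} (Voisin \cite{V1, V2}): \\

The obstruction that we use is due to Voisin, who showed that the desingularization of a very general seven-nodal quartic double solid has no universal codimension two cycle. Her proof specializes to a variety with non-trivial Brauer group. We instead describe all families of codimension two cycles directly. \\

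\noindent (2) \emph{Specialization} (Voisin \cite{V2}, Colliot-Th\'el\`ene and Pirutka \cite{CTP}, Nicaise and Shinder \cite{NS}): \\

If the branch points move freely and $H^1(G', F) \neq 0$ for some subgroup $G' \subset G$, one can try to degenerate to a fibration with a Brauer class. Theorem \ref{theorem: main} requires neither assumption. It also rules out a cohomological decomposition of the diagonal, which the later forms of the specialization method are not known to do in general \cite{V3}. \\

\noindent (3) \emph{Degenerations of abelian varieties} (Bardelli and Pirola \cite{BP}, Engel, de Gaay Fortman, and Schreieder \cite{EGS}): \\

The idea of controlling homomorphisms of very general Jacobians by varying the extension class of a nodal limit appears in \cite{BP}. In \cite{EGS}, the monodromy of degenerations is used to obstruct integral algebraic cycles, and to prove that very general cubic threefolds are not stably rational. Landesman, Litt, and Sawin \cite{LLS} show that the endomorphism algebra of the Jacobian of a very general $G$-curve is $\QQ[G]$ when the quotient has large genus. We need only a weaker statement, but for quotient genus zero and for much smaller families.

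\subsection{Notation}
Varieties are defined over $\CC$ unless stated otherwise, and \emph{very general} means outside a countable union of proper closed subvarieties. The letter $G$ denotes a finite group, and $\Delta$ a small disc. A \emph{$G$-cover} is a smooth connected projective curve $C$ with a faithful action of $G$ such that $C/G \cong \PP^1$. An element $g \in G$ acts on cohomology, sheaves, and Picard groups by $g_* = (g^{-1})^*$. We suppress Tate twists, and call a homomorphism of integral cohomology groups a \emph{Hodge morphism} if it becomes a morphism of Hodge structures over $\QQ$.

A \emph{lattice} $L$ is a $\ZZ[G]$-module which is free of finite rank over $\ZZ$. It is \emph{permutation} if $G$ permutes some basis, \emph{invertible} if it is a direct summand of a permutation lattice, and \emph{flasque} if $H^1(G', L^\vee) = 0$ for every subgroup $G' \subset G$. Given a $G$-cover $C$, we set
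\[
H_L := (H^1(C,\QQ) \otimes L)^G.
\]
An element of $H_L$ is \emph{integral} if it lies in $H^1(C,\ZZ) \otimes L$.

\part{An obstruction to stable rationality}

\section{Preliminaries}
\label{section: prelim}

Sections \ref{prelim: tori} and \ref{prelim: cycles} recall known results. In Section \ref{prelim: model} we choose the model of $X(T)$ used in the rest of Part I.

\subsection{Tori}
\label{prelim: tori}
Let $T$ be a torus over a field $K \supset \CC$, split by a Galois extension with group $G$, and let $M$ be its character lattice. By \cite{CTHS}, the torus $\Hom(M, \CC^*)$ has a smooth projective toric compactification $Y$ whose fan is $G$-invariant. We call
\[
F := \Pic(Y) = H^2(Y,\ZZ)
\]
a \emph{Picard lattice} of $T$.

\begin{lemma}[\cite{Vo1}, \cite{CTS1}, and \cite{Sa1}, Theorem 3.14]
\label{lemma: tori}
With this notation:
\begin{enumerate}
\item $F$ is flasque.
\item $T$ is retract rational over $K$ if and only if $F$ is invertible.
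\item Two tori are stably birational over $K$ if and only if their Picard lattices become isomorphic after adding permutation lattices.
\item If $0 \ra M \ra P \ra F_1 \ra 0$ is exact, with $P$ permutation and $F_1$ flasque, then $F_1$ and $F$ become isomorphic after adding permutation lattices.
\end{enumerate}
\end{lemma}

For the applications we need three classification results, due to Voskresenski\u{\i}, Kunyavski\u{\i}, Endo--Miyata, Saltman, Colliot-Th\'el\`ene--Sansuc, and others. We quote them from \cite{HY}, where the original references can be found.

\begin{lemma}[\cite{HY}, Theorems 1.1, 1.2, 1.3, and 1.7]
\label{lemma: classification}
\mbox{}
\begin{enumerate}
\item Tori of dimension at most two are rational. A three-dimensional torus is rational unless the image of the Galois group lies in one of fifteen conjugacy classes of subgroups of $GL_3(\ZZ)$, and in those cases it is not retract rational.
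\item The norm one torus of an extension of degree $d \geq 3$ whose Galois closure has group $S_d$ is retract rational if and only if $d$ is prime. It is stably rational if and only if $d = 3$.
\item The norm one torus of a Galois extension is retract rational if and only if all Sylow subgroups of the Galois group are cyclic.
\end{enumerate}
\end{lemma}

\subsection{Codimension two cycles}
\label{prelim: cycles}
Let $X$ be a smooth projective variety. We call a cycle of dimension $\dim X$ on $X \times X$ \emph{negligible} if none of its components dominates the first factor. One says that $X$ has an integral \emph{Chow decomposition of the diagonal} if, for a point $x \in X$, the difference between the diagonal and $X \times x$ is rationally equivalent to a negligible cycle. For a \emph{cohomological decomposition}, one asks only for equality of classes in integral cohomology.

If $A$ is a smooth projective variety and $Z \in \CH^2(A \times X)$, then slant product with the class of $Z$ is a Hodge morphism
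\[
Z_*: H_1(A,\ZZ) \ra H^3(X,\ZZ).
\]

\begin{definition}
An endomorphism of $H^3(X,\ZZ)$ is \emph{parametrized} if it agrees modulo torsion with $Z_* \circ \eta$, for some abelian variety $A$, cycle $Z \in \CH^2(A \times X)$, and Hodge morphism $\eta: H^3(X,\ZZ) \ra H_1(A,\ZZ)$. We say that $X$ has a \emph{universal codimension two cycle} if the identity is parametrized.
\end{definition}

For rationally connected $X$, this is equivalent to the definition in \cite{V2}, where $A$ is the intermediate Jacobian $J^3(X)$. Indeed, $\eta$ defines a homomorphism $J^3(X) \ra A$ along which $Z$ can be pulled back. Taking products of abelian varieties shows that sums of parametrized endomorphisms are parametrized. The following lemma is essentially contained in \cite{V1}.

\begin{lemma}
\label{lemma: negligible}
Let $X$ and $X'$ be smooth projective varieties.
\begin{enumerate}
\item If $\Xi$ is a negligible cycle, then the endomorphism $\Xi^* \alpha = pr_{1*}([\Xi] \cup pr_2^* \alpha)$ of $H^3(X,\ZZ)$ is parametrized.
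\item If $X$ has an integral cohomological decomposition of the diagonal, then it has a universal codimension two cycle.
\item If $X$ and $X'$ are stably birational, then there are maps
\[
a: H^3(X,\ZZ) \ra H^3(X',\ZZ), \qquad b: H^3(X',\ZZ) \ra H^3(X,\ZZ),
\]
induced by algebraic correspondences, such that $1 - ba$ and $1 - ab$ are parametrized. In particular, $X$ has a universal codimension two cycle if $X'$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $\Xi$ is irreducible. Since $X$ is smooth, there is a prime divisor $D \supset pr_1(\Xi)$ which is smooth at the generic point of $pr_1(\Xi)$. Let $\tilde{D} \ra D$ be a resolution which is an isomorphism over the smooth locus, and let $j: \tilde{D} \ra X$ be the induced map. Then $\Xi$ lifts birationally to $\tilde{\Xi} \subset \tilde{D} \times X$, and $\Xi^*$ factors as
\[
H^3(X,\ZZ) \xrightarrow{\tilde{\Xi}^*} H^1(\tilde{D},\ZZ) \xrightarrow{j_*} H^3(X,\ZZ).
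\]
Take $A = \Pic^0(\tilde{D})$. A Poincar\'e divisor induces an isomorphism $H_1(A,\ZZ) \cong H^1(\tilde{D},\ZZ)$, and its push-forward to $A \times X$ is the required cycle $Z$.

Part (2) follows from (1), since $X \times x$ acts as zero on $H^3(X,\ZZ)$.

For (3), the graph of a birational map $X \times \PP^k \dashrightarrow X' \times \PP^l$ gives correspondences between $X$ and $X'$ which induce mutually inverse isomorphisms on $\CH_0$ over every extension of $\CC$ \cite[Example 16.1.11]{F2}. Apply this to the generic points of $X$ and $X'$. By the localization sequence, each composite of the two correspondences differs from the diagonal by a negligible cycle, up to rational equivalence. Now use (1). Finally, if the identity of $H^3(X',\ZZ)$ is parametrized as $Z'_* \eta'$, then $ba = (bZ'_*)(\eta' a)$ is parametrized, and so is $1 = ba + (1-ba)$.
\end{proof}

\subsection{The standard model}
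\label{prelim: model}
Let $T$ be a torus over $\CC(t)$ split by a $G$-cover $C$, and let $Y$ and $F$ be as in Section \ref{prelim: tori}. Let $C^\circ \subset C$ be the open set on which $G$ acts freely, and put
\[
X^\circ := (C^\circ \times Y)/G \ \subset \ \ol{X} := (C \times Y)/G.
\]
The variety $X^\circ$ is smooth, and its generic fiber over $\PP^1$ is a compactification of $T$. Let $\tau: X \ra \ol{X}$ be the functorial resolution of \cite[Theorem 3.36]{Ko}. It is projective, it is an isomorphism over the smooth locus, and it commutes with \'etale morphisms and field extensions. We call $X$ the \emph{standard model} of $X(T)$.

Since $Y$ has no odd cohomology, we have $H^3(\ol{X},\QQ) = H_F$. Pull-back along the \'etale map $C^\circ \times Y \ra X$ gives a map
\[
r: H^3(X,\QQ) \ra H^3(C^\circ \times Y, \QQ) = H^1(C^\circ,\QQ) \otimes F.
\]
Its image is $G$-invariant and pure of weight three, so it lies in $H_F$. Clearly $r \circ \tau^*$ is the identity of $H_F$. Thus we have a decomposition of Hodge structures
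\begin{equation}
\label{eq: decomposition}
H^3(X,\QQ) = \tau^* H_F \oplus \ker r.
\end{equation}
The next lemma is needed only for Theorem \ref{theorem: comparison}.

\begin{lemma}
\label{lemma: vertical}
The Hodge structure $\ker r$ embeds in a finite direct sum $\bigoplus H^1(E_i,\QQ)$, where the $E_i$ are smooth projective varieties defined over $\Qbar$.
\end{lemma}
\begin{proof}
The kernel of $r$ is the kernel of restriction to $X^\circ$. By \cite[Corollaire 8.2.8]{D}, it is a quotient of $\bigoplus H^1(E_i,\QQ)$, where the $E_i$ are resolutions of the components of $X \setminus X^\circ$. By semisimplicity it is also a substructure.

It remains to see that the fibers of $X$ over the branch points are defined over $\Qbar$. Let $x \in C$ have stabilizer $G_x$, and let $U$ be a small $G_x$-invariant neighborhood of $x$. A local parameter which is an eigenfunction for the cyclic group $G_x$ gives an equivariant \'etale map $U \ra \bA^1$. The two maps
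\[
\ol{X} \leftarrow (U \times Y)/G_x \ra (\bA^1 \times Y)/G_x
\]
are \'etale along the fiber over the image of $x$, and they identify the corresponding fibers. By functoriality, the fiber of $X$ over the image of $x$ is the central fiber of the resolution of $(\bA^1 \times Y)/G_x$. This resolution is defined over $\Qbar$.
\end{proof}

\section{Cycles on torus fibrations}
\label{section: cycles}

In this section we show that families of codimension two cycles on the standard model factor through permutation lattices. The use of equivariant $K$-theory for twisted toric varieties follows Merkurjev and Panin \cite{MP}.

\begin{lemma}
\label{lemma: cycles}
Let $A$ be a smooth projective variety, and let $Z \in \CH^2(A \times X)$. Then there exist a permutation lattice $R$, an equivariant map $p: R \ra F$, and a Hodge morphism
\[
v: H_1(A,\ZZ) \ra (H^1(C,\ZZ) \otimes R)^G
\]
such that $r \circ Z_* = (1 \otimes p) \circ v$.
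\end{lemma}
\begin{proof}
Put $Q = A \times C^\circ$, with $G$ acting on the second factor. We write $K_0$ for Grothendieck groups of coherent sheaves. Let $Z = \sum n_i Z_i$, and let $\xi \in K_0(Q \times Y)$ be the pull-back of $\sum n_i [\sO_{Z_i}]$. Then $\xi$ comes from $K_0^G(Q \times Y)$, and $\ch_2(\xi)$ is the pull-back of the class of $Z$. \\

\noindent \textbf{Step 1:} \textit{Expand $\xi$ equivariantly in line bundles on $Y$.} \\

\noindent Let $V$ be the vector space with basis the rays of the fan of $Y$. By \cite{C}, there is an open subset $\hat{Y} \subset V$ which is a torsor over $Y$ under the torus $\Hom(F,\CC^*)$. The group $G$ permutes the rays, so $\Gamma := \Hom(F,\CC^*) \rtimes G$ acts linearly on $V$ and preserves $\hat{Y}$. Let $\Gamma$ act on $Q$ through $G$. By homotopy invariance and localization \cite[Theorems 4.1 and 2.7]{T}, the composite
\[
K_0^\Gamma(Q) \xrightarrow{\ \sim\ } K_0^\Gamma(Q \times V) \longrightarrow K_0^\Gamma(Q \times \hat{Y}) = K_0^G(Q \times Y)
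\]
is surjective.

A $\Gamma$-equivariant coherent sheaf on $Q$ is a finite sum $\bigoplus_{m \in F} \sV_m$ of weight spaces for the torus, with $g_* \sV_m \cong \sV_{gm}$. With the appropriate sign convention for weights, its image on $Q \times Y$ is $\bigoplus \sV_m \boxtimes \sO_Y(m)$. Hence there are a finite $G$-stable set $\Sigma \subset F$ and classes $\xi_m \in K_0(Q)$ such that
\[
\xi = \sum_{m \in \Sigma} \xi_m \boxtimes [\sO_Y(m)], \qquad g \, \xi_m = \xi_{gm}.
\]

\noindent \textbf{Step 2:} \textit{Take the Chern character.} \\

\noindent The component of $\ch_2(\xi)$ in $H^2(Q,\QQ) \otimes H^2(Y,\QQ)$ is $\sum c_1(\xi_m) \otimes m$. This is the only component which contributes to $r \circ Z_*$. Extend the line bundle $\det \xi_m$ to $A \times C$, and let
\[
\theta_m: H_1(A,\ZZ) \ra H^1(C,\ZZ)
\]
be the Hodge morphism induced by its first Chern class. Since $H^1(C,\ZZ)$ injects into $H^1(C^\circ,\ZZ)$, the map $\theta_m$ does not depend on the extension. It follows that $g \circ \theta_m = \theta_{gm}$, and that
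\[
r(Z_* \delta) = \sum_{m \in \Sigma} \theta_m(\delta) \otimes m \qquad \text{for all } \delta \in H_1(A,\ZZ).
\]
Let $R$ be the permutation lattice with basis $[m]$, $m \in \Sigma$. The maps $p([m]) = m$ and $v(\delta) = \sum \theta_m(\delta) \otimes [m]$ have the required properties.
\end{proof}

\section{Belts}
\label{section: belts}

We now explain how to pass from a Hodge morphism $H_L \ra H_{L'}$ to a map of lattices $L \ra L'$.

\begin{definition}
A \emph{belt} on a $G$-cover $C$ is a smoothly embedded oriented circle $\gamma \subset C$ such that:
\begin{enumerate}
\item The translates $g\gamma$, $g \in G$, are pairwise disjoint.
\item Their union is the oriented boundary of a connected subsurface of $C$ with connected complement.
\end{enumerate}
We write $w_g \in H^1(C,\ZZ)$ for the Poincar\'e dual of $g\gamma$, and $W \subset H^1(C,\QQ)$ for the span of the $w_g$.
\end{definition}

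\begin{definition}
\label{def: rigid}
A belt is \emph{rigid} if it satisfies the first of the following conditions, and \emph{very rigid} if it satisfies both:
\begin{enumerate}
\item Every Hodge endomorphism of $H^1(C,\QQ)$ agrees on $W$ with some element of $\QQ[G]$.
\item If $E$ is a smooth projective variety defined over $\Qbar$, then every Hodge morphism $H^1(C,\QQ) \ra H^1(E,\QQ)$ vanishes on $W$.
\end{enumerate}
\end{definition}

For any lattice $L$, a belt defines a map
\[
w: L_\QQ \ra H_L, \qquad w(m) = \sum_{g \in G} w_g \otimes gm,
\]
which is natural in $L$.

\begin{lemma}
\label{lemma: belt}
Let $\gamma$ be a belt, and let $L$ be a lattice.
\begin{enumerate}
\item The map $w$ has kernel $L_\QQ^G$ and image $(W \otimes L)^G$.
\item If $L$ is permutation, then every integral element of $(W \otimes L)^G$ lies in $w(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The average of $w_g \otimes m$ over $G$ is $|G|^{-1} w(g^{-1}m)$, which gives the image. Since the circles $g\gamma$ together bound a subsurface, we have $\sum w_g = 0$. So $w$ vanishes on $L_\QQ^G$.

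Both halves of $C$ are connected. Hence for each $g \neq 1$ there is a loop $\ell_g$ which leaves one half across $g\gamma$, returns across $\gamma$, and meets no other translate. With a suitable orientation,
\[
\langle w(m), \ell_g \rangle = gm - m.
\]
This proves (1). If $w(m)$ is integral, it also shows that $gm - m \in L$ for all $g$. When $G$ permutes a basis of $L$, this says that the coordinates of $m$ along each orbit are congruent modulo $\ZZ$. Thus $m \in L + L_\QQ^G$, which proves (2).
\end{proof}

\begin{lemma}
\label{lemma: descent}
Let $\gamma$ be a rigid belt, and let $u: H_L \ra H_{L'}$ be a Hodge morphism. Assume that $L$ is flasque and that $u(w(L)) \subset w(L')$. Then there is an equivariant map $s: L \ra L'$ with $u \circ w = w \circ s$.
\end{lemma}
\begin{proof}
Compose $u$ with averaging over $G$ to extend it to a Hodge morphism $H^1(C,\QQ) \otimes L \ra H^1(C,\QQ) \otimes L'$. In bases of $L$ and $L'$, this is a matrix of Hodge endomorphisms of $H^1(C,\QQ)$. By rigidity, its restriction to $W \otimes L$ has the form $\sum_{k \in G} k \otimes s_k$, for some linear maps $s_k: L_\QQ \ra L'_\QQ$. Setting $\tilde{s} = \sum_k s_k \circ k^{-1}$, we get
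\[
u(w(m)) = \sum_{k,g} w_{kg} \otimes s_k(gm) = \sum_g w_g \otimes \tilde{s}(gm).
\]
The left side is $G$-invariant, and applying $k \in G$ to the right side replaces $\tilde{s}$ by $k \tilde{s} k^{-1}$. After averaging, we may therefore assume that $\tilde{s}$ is equivariant. Then $u \circ w = w \circ \tilde{s}$.

By the hypothesis and Lemma \ref{lemma: belt}(1), we have $\tilde{s}(L) \subset L' + (L'_\QQ)^G$. So $\tilde{s}$ induces an equivariant map $L \ra L'/(L')^G$. The obstruction to lifting it to $L'$ lies in $\Ext^1_{\ZZ[G]}(L, (L')^G)$. This group is a sum of copies of $H^1(G, L^\vee)$, and vanishes because $L$ is flasque. If $s$ is a lift, then $s - \tilde{s}$ takes values in $(L'_\QQ)^G$, so $w \circ s = w \circ \tilde{s}$.
\end{proof}

A belt also gives integral classes on the standard model. The real hypersurface $\gamma \times Y \subset C^\circ \times Y$ embeds in $X^\circ$. We define the \emph{tube class} $c(m)$ of $m \in F$ to be the image of $m$ under
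\[
H^2(Y,\ZZ) \ra H^2(\gamma \times Y, \ZZ) \ra H^3_c(X^\circ,\ZZ) \ra H^3(X,\ZZ),
\]
where the middle arrow is the Gysin map.

\begin{lemma}
\label{lemma: tubes}
Let $m \in F$.
\begin{enumerate}
\item $c(m) = \tau^* w(m)$ in $H^3(X,\QQ)$. In particular, $r(c(m)) = w(m)$.
\item $c(m) = Z_*[\gamma]$ for some $Z \in \CH^2(C \times X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The compactly supported class above also extends by zero to $\ol{X}$, and $c(m)$ is the pull-back of this extension under $\tau$. The pull-back of the extension to $C \times Y$ is $\sum_g g(w_1 \otimes m) = w(m)$. This proves (1).

For (2), let $D$ be a divisor on $Y$ of class $m$. The images in $X^\circ$ of the cycles $\{x\} \times D$, $x \in C^\circ$, form a family of codimension two cycles. Let $Z$ be the closure of this family in $C \times X$. As $x$ runs along $\gamma$, the family sweeps out the image of $\gamma \times D$. Hence $Z_*[\gamma] = \pm c(m)$.
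\end{proof}

\section{The criterion}
\label{section: criterion}

The two main results of Part I concern a single cover.

\begin{theorem}
\label{theorem: criterion}
Let $T$ be a torus over $\CC(t)$ split by a $G$-cover with a rigid belt. If $X(T)$ has a universal codimension two cycle, then the Picard lattice of $T$ is invertible.
\end{theorem}

\begin{theorem}
\label{theorem: criterion for pairs}
Let $T$ and $T'$ be tori over $\CC(t)$, with Picard lattices $F$ and $F'$, both split by a $G$-cover with a very rigid belt. If $X(T)$ and $X(T')$ are stably birational over $\CC$, then
\[
F \oplus I \cong F' \oplus R
\]
for some invertible lattice $I$ and permutation lattice $R$.
\end{theorem}

Both follow from the next lemma, in which $X$ is the standard model.

\begin{lemma}
\label{lemma: factorization}
Assume that the belt is rigid. Let $f$ be an equivariant endomorphism of $F$. Suppose that some parametrized endomorphism of $H^3(X,\ZZ)$ sends $c(m)$ to $c(f(m))$ modulo torsion, for all $m \in F$. Then $f$ factors through a permutation lattice.
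\end{lemma}
\begin{proof}
Write the parametrized endomorphism as $Z_* \circ \eta$, and let $R$, $p$, $v$ be given by Lemma \ref{lemma: cycles}. Consider the Hodge morphism
\[
u := v \circ \eta \circ \tau^*: H_F \ra H_R.
\]
Let $m \in F$. By Lemma \ref{lemma: tubes}(1), the element $u(w(m)) = v(\eta(c(m)))$ is integral. By rigidity, every Hodge endomorphism of $H^1(C,\QQ)$ preserves $W$, so $u(w(m))$ lies in $(W \otimes R)^G$. Lemma \ref{lemma: belt}(2) now gives $u(w(F)) \subset w(R)$.

Since $F$ is flasque, Lemma \ref{lemma: descent} provides an equivariant map $s: F \ra R$ with $u \circ w = w \circ s$. Then
\[
w(ps(m)) = (1 \otimes p)\, v \eta\, c(m) = r Z_* \eta\, c(m) = r\, c(f(m)) = w(f(m)).
\]
By Lemma \ref{lemma: belt}(1), the map $f - ps$ takes values in $F^G$. So $f$ factors through the permutation lattice $R \oplus F^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: criterion}]
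By Lemma \ref{lemma: negligible}(3), the standard model has a universal codimension two cycle. Apply Lemma \ref{lemma: factorization} to the identity of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: criterion for pairs}]
Let $X$ and $X'$ be the standard models, and let $a$ and $b$ be as in Lemma \ref{lemma: negligible}(3). We mark objects attached to $X'$ with a prime. \\

\noindent \textbf{Step 1:} \textit{There is an equivariant map $\alpha: F \ra F'$ with $a(c(m)) = c'(\alpha(m))$ modulo torsion.} \\

\noindent We treat the two summands of $H^3(X',\QQ)$ in (\ref{eq: decomposition}) separately. The component of $a \circ \tau^*$ in $\ker r'$ extends, by averaging, to a Hodge morphism on $H^1(C,\QQ) \otimes F$. By Lemma \ref{lemma: vertical} and Definition \ref{def: rigid}(2), it vanishes on $W \otimes F$. Hence
\[
a(c(m)) = \tau'^* u(w(m)), \qquad \text{where } u := r' \circ a \circ \tau^*: H_F \ra H_{F'}.
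\]
By Lemma \ref{lemma: descent}, it suffices to show that $u(w(m)) \in w(F')$ for each $m \in F$.

Since $a$ is induced by a correspondence, Lemma \ref{lemma: tubes}(2) gives a cycle $Z' \in \CH^2(C \times X')$ with $a(c(m)) = Z'_*[\gamma]$. Apply Lemma \ref{lemma: cycles} to $Z'$, obtaining $R'$, $p'$, $v'$ with
\[
u(w(m)) = r' Z'_* [\gamma] = (1 \otimes p')\, v'[\gamma].
\]
Under Poincar\'e duality, $[\gamma]$ corresponds to $w_1$, and the coordinates of $v'$ become Hodge endomorphisms of $H^1(C,\QQ)$. By rigidity, $v'[\gamma]$ is an integral element of $(W \otimes R')^G$. It therefore lies in $w(R')$ by Lemma \ref{lemma: belt}(2), and so $u(w(m)) \in w(F')$. \\

\noindent \textbf{Step 2:} \textit{Compare the lattices.} \\

\noindent In the same way, $b$ gives an equivariant map $\beta: F' \ra F$. By Lemma \ref{lemma: factorization}, both $1 - \beta\alpha$ and $1 - \alpha\beta$ factor through permutation lattices. Write $1 - \beta\alpha = ps$, with $s: F \ra R$, $p: R \ra F$, and $R$ permutation. The composite
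\[
F \xrightarrow{(\alpha, s)} F' \oplus R \xrightarrow{\beta + p} F
\]
is the identity. So $F' \oplus R \cong F \oplus I$, where $I$ is the image of the idempotent
\[
\begin{pmatrix} 1 - \alpha\beta & -\alpha p \\ -s\beta & 1 - sp \end{pmatrix}.
\]
Each entry of this matrix factors through a permutation lattice. Hence so does the identity of $I$, and $I$ is invertible.
\end{proof}

\part{Very general fibrations}

\section{Rigid belts from degenerations}
\label{section: degeneration}

By a \emph{family of $G$-covers} we mean a smooth projective family of curves over a smooth connected variety $\sH$, with an action of $G$ that makes each fiber a $G$-cover. Such a family is locally trivial in the differentiable category, compatibly with $G$. In particular, belts can be transported along paths in $\sH$.

Let $C_1$ and $C_2$ be $G$-covers, and let $x_i \in C_i$ be points with trivial stabilizer. Let $C_{x_1,x_2}$ be the nodal curve obtained by gluing $gx_1$ to $gx_2$ for every $g \in G$. We say that $C_{x_1,x_2}$ is a \emph{limit} of the family if it has a $G$-equivariant smoothing over $\Delta$ whose restriction to the punctured disc $\Delta^*$ is pulled back along a holomorphic map $\Delta^* \ra \sH$.

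\begin{lemma}
\label{lemma: degeneration}
Consider a family of $G$-covers over $\sH$. Suppose that there are $G$-covers $C_1$ and $C_2$, an irreducible variety $B$ with an action of $G$, and equivariant morphisms $q_i: B \ra C_i$ such that:
\begin{enumerate}
\item $q_1$ is surjective.
\item Every non-trivial irreducible representation of $G$ occurs in $H^1(C_1,\CC)$.
\item For general $b \in B$, the curve $C_b := C_{q_1(b), q_2(b)}$ is a limit of the family.
\end{enumerate}
Then a very general member of the family has a very rigid belt.
\end{lemma}
\begin{proof}
Let $\mathbb{H}$ be the variation of Hodge structure on $\sH$ given by the first cohomology of the fibers. \\

\noindent \textbf{Step 1:} \textit{Choose the point $b$.} \\

\noindent Let $J = \Pic^0(C_1) \times \Pic^0(C_2)$, and let $I_G \subset \ZZ[G]$ be the augmentation ideal. For any $b \in B$, define
\[
\mu_b: I_G \ra J, \qquad \sum n_g\, g \mapsto \Big( \sum n_g [g q_1(b)], \ -\sum n_g [g q_2(b)] \Big).
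\]
Since the $q_i$ are equivariant, we have
\begin{equation}
\label{eq: right action}
\mu_{gb}(\lambda) = \mu_b(\lambda g) \qquad \text{for all } g \in G, \ \lambda \in I_G.
\end{equation}
There are countably many pairs $(\sigma, \theta) \in \End_\ZZ(I_G) \times \End(J)$. For each pair, the equation $\theta \circ \mu_b = \mu_b \circ \sigma$ defines a closed subset of $B$. Fix a point $b$ as in (3) which lies in none of the proper subsets of this form. Then any such equation which holds at $b$ holds on all of $B$. \\

\noindent \textbf{Step 2:} \textit{Specialize the Hodge morphisms.} \\

\noindent Choose a smoothing of $C_b$ as in (3), and let $C$ be a smooth fiber near $C_b$. The group $G$ permutes the nodes simply transitively, and $C_1$ and $C_2$ are connected. So the vanishing circle $\gamma \subset C$ of one node is a belt. We use the standard description of the limit mixed Hodge structure of a nodal degeneration \cite[Chapter 11]{PS}. The monodromy is unipotent. If $N$ is its logarithm and $\Pi$ is the dual graph of $C_b$, then
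\[
\operatorname{im} N = W = H^1(\Pi,\QQ) \ \subset \ \ker N = H^1(C_b,\QQ).
\]
The last equality is one of mixed Hodge structures, and $W$ is the weight zero part.

Consider the countably many polarizable variations $\End(\mathbb{H})$ and $\Hom(\mathbb{H}, H^1(E))$, with $E$ defined over $\Qbar$. At a very general point of $\sH$, the Hodge classes in each of them remain Hodge under all parallel transports. They form a local subsystem on which the polarization is definite, and which therefore has finite monodromy. Since the monodromy on $\Delta^*$ is unipotent, these subsystems are constant over $\Delta^*$.

Transport $\gamma$ along a path to such a very general point. We see that it suffices to check Definition \ref{def: rigid} on $C$, for those Hodge morphisms which extend to morphisms of variations over $\Delta^*$. A morphism from $\mathbb{H}|_{\Delta^*}$ to a constant variation vanishes on $\operatorname{im} N = W$. This gives condition (2) of the definition. \\

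\noindent \textbf{Step 3:} \textit{Vary the extension class.} \\

\noindent Let $u$ be an endomorphism of $\mathbb{H}|_{\Delta^*}$. After multiplying by a positive integer, we may assume that it induces an endomorphism of the mixed Hodge structure $H^1(C_b,\ZZ)$. By \cite[Section 10]{D}, it then induces an endomorphism of the semiabelian variety
\[
1 \ra H^1(\Pi,\CC^*) \ra \Pic^0(C_b) \ra J \ra 0.
\]
The graph $\Pi$ has two vertices, joined by edges indexed by $G$. So the character group of the torus is $H_1(\Pi,\ZZ) = I_G$, with $G$ acting by left multiplication. Up to sign, the extension is classified by the homomorphism $\mu_b: I_G \ra J^\vee \cong J$.

Let $\sigma \in \End_\ZZ(I_G)$ and $\theta \in \End(J)$ be dual to the maps induced by $u$ on the torus and on the abelian quotient. Then $\theta \circ \mu_b = \mu_b \circ \sigma$. By Step 1, this equation holds at every point $b' \in B$. Using it at $b'$ and at $gb'$, together with (\ref{eq: right action}), we get
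\[
\mu_{b'}(\sigma(\lambda g)) = \theta \mu_{b'}(\lambda g) = \theta \mu_{gb'}(\lambda) = \mu_{gb'}(\sigma(\lambda)) = \mu_{b'}(\sigma(\lambda) g).
\]
Put $\nu = \sigma(\lambda g) - \sigma(\lambda) g \in I_G$. By (1), the divisor $\nu \cdot [x]$ is principal for every $x \in C_1$, so $\nu$ acts as zero on $\Pic^0(C_1)$. By (2), it acts as zero on every non-trivial irreducible representation of $G$. It also acts as zero on the trivial representation, since $\nu \in I_G$. Hence $\nu = 0$.

Thus $\sigma$ commutes with right multiplication by $G$. The ideal $I_G \otimes \QQ$ is generated by a central idempotent of $\QQ[G]$, so $\sigma$ is left multiplication by an element of $\QQ[G]$. Its transpose $u|_W$ is therefore also given by an element of $\QQ[G]$. This is condition (1) of Definition \ref{def: rigid}.
\end{proof}

To check hypothesis (2), we use the usual Euler characteristic formula. If a $G$-cover $C$ has local monodromies $g_1, \ldots, g_k$, then the multiplicity in $H^1(C,\CC)$ of a non-trivial irreducible representation $\rho$ is
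\begin{equation}
\label{eq: multiplicity}
\sum_{i=1}^k \codim \rho^{g_i} - 2 \dim \rho.
\end{equation}
In particular, the sum in (\ref{eq: multiplicity}) is at least $2 \dim \rho$ for every $G$-cover.

\section{Proofs of the main results}
\label{section: proofs}

\subsection{Pull-backs along rational curves}
Fix a Galois extension of $\CC(\PP^n)$ with group $G$. It defines a connected finite \'etale cover of the complement of some reduced hypersurface $D \subset \PP^n$. Let $\sH_e$ be the space of maps $\phi: \PP^1 \ra \PP^n$ of degree $e$ for which $\phi^* D$ is a reduced divisor. This is an open subset of a projective space. For $\phi \in \sH_e$, let $C_\phi$ be the smooth completion of the pull-back of the cover. The points of $\phi^*D$ never collide, so the curves $C_\phi$ form a smooth projective family over $\sH_e$.

\begin{lemma}
\label{lemma: pull-backs}
Let $e \geq 3$. Then the curves $C_\phi$ are connected, and for very general $\phi$ the $G$-cover $C_\phi$ has a very rigid belt.
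\end{lemma}
\begin{proof}
Let $\Lambda \subset \PP^n$ be a general line, with an affine coordinate such that $\infty \notin D$. It meets $D$ transversely, and by Bertini's theorem the induced cover $C_2 \ra \Lambda$ is connected. Choose $\psi: \PP^1 \ra \Lambda$ of degree $e-1$ with no critical value in $D$, and put
\[
C_1 = \PP^1 \times_\Lambda C_2.
\]
The two factors have disjoint branch loci. So $C_1$ is smooth, and it is connected because the factors have no common non-trivial subcover and $C_2$ is Galois. Each local monodromy of $C_2$ occurs $e - 1 \geq 2$ times in $C_1$. By (\ref{eq: multiplicity}), every non-trivial irreducible representation $\rho$ has multiplicity at least $2(e-2) \dim \rho > 0$ in $H^1(C_1,\CC)$.

Take $B = C_1$. Let $q_1$ be the identity, and let $q_2$ be the projection to $C_2$. A general point $b \in B$ lies over a point $t_0 \neq \infty$ with $\psi(t_0) \notin D \cup \{\infty\}$. Consider the surface
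\[
\sP = \{ (t - t_0) z = \epsilon \} \subset \PP^1_t \times \PP^1_z \times \Delta_\epsilon.
\]
On $\sP$, the function $z$ has poles only where $t = t_0$. Therefore $\psi(t) + z$ defines a morphism $\sP \ra \Lambda$. On the central fiber, it restricts to $\psi$ on the component $z = 0$ and to an isomorphism on the component $t = t_0$. The node does not map to $D$. For small $\epsilon \neq 0$, the restriction to the fiber over $\epsilon$ is
\[
\phi_\epsilon(t) = \psi(t) + \frac{\epsilon}{t - t_0},
\]
which lies in $\sH_e$. So $\sP \times_\Lambda C_2 \ra \Delta$ is an equivariant smoothing of $C_b$ with fibers $C_{\phi_\epsilon}$. Since $C_b$ is connected, so are these fibers, and hence all the $C_\phi$. Now apply Lemma \ref{lemma: degeneration}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
Apply Lemma \ref{lemma: pull-backs} to a splitting field of $T$. Since $C_\phi$ is connected, the tori $T$ and $\phi^*T$ have the same Picard lattice $F$. By Lemma \ref{lemma: tori}(2), one is retract rational if and only if the other is.

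If (1) holds, then a retraction for $\phi^*T$ over $\CC(t)$ spreads out over an open subset of $\bA^1$, which gives (2). The implication $(2) \Rightarrow (3)$ is \cite[Proposition 1.4 and Lemme 1.5]{CTP}. Taking cohomology classes gives $(3) \Rightarrow (4)$, and $(4) \Rightarrow (5)$ is Lemma \ref{lemma: negligible}(2). Finally, if (5) holds, then $F$ is invertible by Theorem \ref{theorem: criterion}, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: comparison}]
Apply Lemma \ref{lemma: pull-backs} to a common splitting field of $T$ and $T'$. By Theorem \ref{theorem: criterion for pairs}, we have $F \oplus I \cong F' \oplus R$ with $I$ invertible and $R$ permutation. Choose a lattice $I'$ such that $I \oplus I'$ is permutation, and let $S$ be the torus over $\CC(\PP^n)$ with character lattice $I'$. Invertible lattices are flasque. So by Lemma \ref{lemma: tori}(4), the Picard lattice of $S$ agrees with $I$ after adding permutation lattices. Parts (2) and (3) of that lemma show that $S$ is retract rational and that $T \times S$ is stably birational to $T'$.
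\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: fourfolds}]
The identity component of the automorphism group of the generic fiber is a linear algebraic group over $\CC(t)$. Let $T$ be a maximal torus defined over $\CC(t)$. Over the algebraic closure, $T$ is conjugate to the torus of the toric structure. So it has an open orbit, which is a torsor under $T$. This torsor is trivial, since tori have no non-trivial torsors over the $C_1$ field $\CC(t)$. Thus $X_\phi$ is birational to $X(\phi^*T)$. If $T$ is rational, so is $X_\phi$. Otherwise $T$ is not retract rational by Lemma \ref{lemma: classification}(1), and Theorem \ref{theorem: main} applies.
\end{proof}

\begin{remark}
A connected linear algebraic group over $\CC(t)$ has a Borel subgroup defined over $\CC(t)$ \cite{St}. By the Bruhat decomposition, it is birational to the product of a torus and an affine space. So for $n = 1$, Theorem \ref{theorem: main} holds for every connected linear algebraic group.
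\end{remark}

\begin{remark}
\label{remark: quaternion}
The Brauer group of the standard model injects into that of its generic fiber. By Tsen's theorem and the Hochschild--Serre spectral sequence, the latter injects into $H^1(G,F)$. Now let $T$ be the norm one torus of a Galois extension of $\CC(t)$ whose group $G$ is quaternion of order eight. For every subgroup $G' \subset G$ we have $H^1(G',F) \cong H^3(G',\ZZ) = 0$ \cite{CTS1}. So $\Br X(\phi^*T) = 0$ for every non-constant rational function $\phi$. Nevertheless, by Lemma \ref{lemma: classification}(3) and Theorem \ref{theorem: main}, the variety $X(\phi^*T)$ is not stably rational for very general $\phi$ of degree at least three.
\end{remark}

\subsection{Hurwitz spaces}

\begin{proof}[Proof of Corollary \ref{cor: norms}]
Let $\sH$ be the Hurwitz space of connected covers of $\PP^1$ of degree $d$ with $2h + 2d - 2$ simple branch points. It is smooth and connected, and it carries a universal family because $d \geq 3$ \cite{F1}. The Galois closures form a family of $S_d$-covers over $\sH$.

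Let $C_1$ and $C_2$ be the Galois closures of simply branched covers of degree $d$ and of genus $h - d + 1$ and $0$, respectively. They have $2h$ and $2d - 2$ branch points, and all local monodromies are transpositions. The multiplicity (\ref{eq: multiplicity}) is non-negative for $C_2$. Since $2h > 2d - 2$, it is positive for $C_1$.

Take $B = C_1 \times C_2$, with its two projections. For general $b$, the curve $C_b$ covers a union of two lines and is unramified over the node. Plumbing the two lines, together with the trivial cover of a neighborhood of the node, gives an equivariant smoothing of $C_b$. Its smooth fibers are $S_d$-covers with $2h + 2d - 2$ branch points, all with transpositions as local monodromies. So $C_b$ is a limit of the family.

By Lemma \ref{lemma: degeneration}, the Galois closure of a very general cover $D$ has a rigid belt. The hypersurface in the statement is the total space of the norm one torus of $\CC(D)/\CC(t)$. As in the proof of Theorem \ref{theorem: main}, it is retract rational if and only if this torus is. We conclude by Lemma \ref{lemma: classification}(2).
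\end{proof}

\section{An example: centralizers of matrix polynomials}
\label{section: example}

Let $\PP^{d^2-1}$ be the projective space of $d \times d$ matrices, and let $T$ be the centralizer in $SL_d$ of the generic matrix. This is the norm one torus of the degree $d$ extension generated by an eigenvalue, and its Galois group is $S_d$. The total space of $T$ over $\PP^{d^2-1}$ is rational for every $d$, since it is birational to a projective bundle over the open set of regular elements of $SL_d$.

A map $\phi: \PP^1 \ra \PP^{d^2-1}$ of degree $e$ is given by a matrix $A(t)$ of polynomials of degree at most $e$. The variety $X(\phi^*T)$ is birational to the component of
\[
\{ (t, P) \in \bA^1 \times SL_d : P A(t) = A(t) P \}
\]
which dominates $\bA^1$. We denote this $d$-fold by $X_d$, and take $A(t)$ very general of degree $e \geq 3$. \\

\noindent $\mathbf{\underline{d = 2, 3.}}$
The torus has dimension at most two, so $X_d$ is rational. \\

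\noindent $\mathbf{\underline{d = 4.}}$
The fourfold $X_4$ is fibered over the line in rational threefolds, and the identity matrix gives a section. Its smooth projective models have trivial Brauer group, since $H^1(S_d, F) = 0$ \cite{Vo2}. By Theorem \ref{theorem: main} and Lemma \ref{lemma: classification}(2), they have no universal codimension two cycle, and $X_4$ is not stably rational.

For $e = 3$, the discriminant of the characteristic polynomial of $A(t)$ has $36$ simple zeros, and $C_\phi$ has genus $193$. The degeneration in Lemma \ref{lemma: pull-backs} puts $24$ branch points on one line and $12$ on the other. It produces curves $C_1$ and $C_2$ of genus $121$ and $49$, meeting in $24$ nodes. The obstruction is read off from the $23$-dimensional space $W$ spanned by their vanishing circles. \\

\noindent $\mathbf{\underline{d = 5.}}$
The fivefold $X_5$ is retract rational. The torus is not stably rational, and this is the first case in which we cannot decide whether $X_d$ is stably rational. \\

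\noindent $\mathbf{\underline{d \geq 6.}}$
The variety $X_d$ is retract rational when $d$ is prime. When $d$ is composite, it is neither stably rational nor retract rational.

\end{document}
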